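# A one-identity proof of the hydrodynamic limit for self-alignment with precession

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degond and Liu derived the hydrodynamic limit of a kinetic alignment model with precession, for local and for weakly nonlocal interactions. The second limit contains the Landau–Lifshitz–Gilbert equation. We prove both results at once from one exact identity, obtained by inverting the collision operator at the direction with which the particles actually align. The proof needs no classification of equilibria or of collision invariants, and no computation of the moments of a nonlocal correction. It also shows that the stability condition assumed by Degond and Liu always holds.

## 1. Introduction

Fix $c\ge0$, $d>0$ and $\alpha\in\mathbb R$. For a function $f(x,v,t)$ with $x\in\mathbb R^3$ and $v\in\mathbb S^2$, put
$$
\rho_f=\int f\,dv,\qquad j_f=\int vf\,dv,\qquad Tf=\partial_tf+c\,v\cdot\nabla_xf .
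$$
Write $P_v=\mathrm{Id}-v\otimes v$. For $w\in\mathbb R^3$ and $\omega\in\mathbb S^2$, let
$$
Q_wf=\nabla_v\cdot\big[d\nabla_vf-(P_vw)f+\alpha(w\times v)f\big],
\qquad
F_\omega(v)=\frac{e^{v\cdot\omega/d}}{\int e^{v'\cdot\omega/d}\,dv'} .
$$

Degond and Liu [DL] study $Tf^\varepsilon=\varepsilon^{-1}Q_wf^\varepsilon$. The vector $w$ is either the direction of $j_{f^\varepsilon}$ (their Theorem 3.1) or a weakly nonlocal version of it (their Theorem 5.1). Assuming that $f^\varepsilon$ converges "as smoothly as needed", they show that the limit is $\rho F_\Omega$ and find the equations for $(\rho,\Omega)$.

### Previous proofs

To my knowledge, [DL] contains the only proof with precession. It uses the generalized collision invariants of Degond and Motsch [DM].

For $\alpha=0$ the method has been streamlined. Frouvelle [F] treats every dimension. Degond, Liu, Motsch and Panferov [DLMP] compute the nonlocal term in vector form; see also the review [DFLMN]. For a related model, Aceves-Sánchez, Bostan, Carrillo and Degond [ABCD] identify the invariants with the kernel of the adjoint linearized operator. Jiang, Xiong and Zhang [JXZ] address the separate question of proving convergence, again without precession.

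In [DL], [DLMP] and [DFLMN], the nonlocal operator is expanded about the *local* direction $j_f/|j_f|$. This produces a new differential operator, whose moments must then be computed.

### What is new

We work instead at the *actual* alignment direction. We apply the resulting identity, $(\star)$ below, to arbitrary observables $g(v)$. It replaces three separate arguments.

| Task | Earlier proofs | This proof |
|---|---|---|
| Find the form of the limit | Classify equilibria by a dissipation identity | Let $\varepsilon\to0$ in $(\star)$ |
| Close the system | Define generalized invariants, characterize them by duality, and describe them by a singular ODE | Take $g$ linear in $(\star)$ |
| Find the nonlocal term | Compute moments of the correction operator by vector integrations by parts | Read off the left side of $(\star)$ |

The only outside tools are the Poincaré inequality, the Lax–Milgram lemma and elliptic regularity on $\mathbb S^2$. The proof also gives more than [DL]:

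- It allows an arbitrary effective field $H$, and it covers the nonlocal equation without truncation.
- It shows that the coefficient by which one must divide is nonzero. This is asserted in [DL] because its matrix is a similitude, but the zero matrix is not excluded there.
- It shows that the damping is always positive, and that any nonzero precession destroys hyperbolicity when $c>0$.

As in [DL], convergence of $f^\varepsilon$ is a hypothesis. The printed formulas of [DL] contain two slips, a factor $\sin\theta$ and a sign. We prove the corrected formulas and locate both slips in Section 4.

Several ingredients are borrowed. Testing against solutions of a Poisson equation is classical in averaging theory [PSV]. The function $\psi$ below, which defines the coefficients, is the invariant of [DM, DL] in complex form, and the parity argument in Step 5 is theirs. Complex notation appears in the existence proof of [DL]. A pairing with linear functions like that in Step 2 appears in [ABCD]. No result of these papers is used.

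## 2. The theorem

In a positively oriented orthonormal frame $(e_1,e_2,\omega)$, with spherical coordinates $(\theta,\varphi)$, put
$$
u=v\cdot\omega=\cos\theta,\qquad z=v\cdot(e_1+ie_2)=\sin\theta\,e^{i\varphi},\qquad \langle g\rangle=\int gF_\omega\,dv .
$$
Define
$$
S\chi=-\frac{d}{F_\omega}\nabla_v\cdot(F_\omega\nabla_v\chi)=-d\Delta_v\chi+\sin\theta\,\partial_\theta\chi,
\qquad A=S+\alpha\,\partial_\varphi .
$$
In the variables $(\theta,\varphi)$, none of these objects depends on the frame.

Let $c_1=\langle u\rangle$. Integrating $\int_{-1}^1(1-u^2)e^{u/d}\,du$ by parts gives
$$
\langle|z|^2\rangle=2dc_1. \tag{1}
$$
In particular $c_1>0$.

Given $\Omega\in\mathbb S^2$, we let complex numbers act on vectors $X\perp\Omega$ by
$$
iX:=\Omega\times X .
$$
In a frame $(e_1,e_2,\Omega)$ this is ordinary multiplication, once $X$ is identified with $X\cdot(e_1+ie_2)$.

**Theorem.**

**(i)** *There is a unique smooth $\psi:\mathbb S^2\to\mathbb C$ with $A\psi=z$ and $\langle\psi\rangle=0$. Put $a=\langle\psi\bar z\rangle$ and $b=\langle u\psi\bar z\rangle$. Then $\operatorname{Re}a>0$, and the constants $\mu=b/a$ and $\gamma=2d/a$ satisfy*
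$$
\gamma=\frac{2d+\mu+i\alpha}{c_1}. \tag{2}
$$

**(ii)** *Let $f^\varepsilon$ and $f^0$ be nonnegative $C^1$ functions, for $v\in\mathbb S^2$ and $(x,t)$ in an open set. Suppose that $f^\varepsilon$ is $C^2$ in $v$ and satisfies*
$$
Tf^\varepsilon=\frac1\varepsilon Q_{\omega^\varepsilon}f^\varepsilon+s^\varepsilon,
\qquad
\omega^\varepsilon=\frac{j_{f^\varepsilon}+\varepsilon H^\varepsilon}{|j_{f^\varepsilon}+\varepsilon H^\varepsilon|}. \tag{3}
$$
*Suppose that at each $(x,t)$, as $\varepsilon\to0$,*
$$
f^\varepsilon\to f^0,\quad Tf^\varepsilon\to Tf^0,\quad s^\varepsilon\to0\quad\text{in }L^1(\mathbb S^2),
\qquad H^\varepsilon\to H\quad\text{in }\mathbb R^3 .
$$
*Then $f^0=\rho F_\Omega$ with $|\Omega|=1$. On the set where $\rho>0$, the field $\Omega$ is $C^1$ and*
$$
\partial_t\rho+cc_1\nabla_x\cdot(\rho\Omega)=0, \tag{4}
$$
$$
\rho\big(\partial_t\Omega+c\mu\,(\Omega\cdot\nabla_x)\Omega\big)+cd\,P_\Omega\nabla_x\rho=\gamma\,P_\Omega H. \tag{5}
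$$

The local model is the case $H^\varepsilon=0$, $s^\varepsilon=0$. The remainder $s^\varepsilon$ is included only to cover the truncated nonlocal equation of [DL]. Where $\rho=0$, we have $f^0=0$ and $\Omega$ is undetermined.

## 3. Proof

**Step 1. The Poisson equation.** The bilinear form of $A$ is
$$
\langle\chi_2\,A\chi_1\rangle=d\langle\nabla_v\chi_1\cdot\nabla_v\chi_2\rangle+\alpha\langle\chi_2\,\partial_\varphi\chi_1\rangle .
$$
Since $F_\omega$ does not depend on $\varphi$, we have $\langle\partial_\varphi\chi\rangle=\langle\chi\,\partial_\varphi\chi\rangle=0$. So the right side is a well-defined bounded form on the real space $H^1(\mathbb S^2)/\mathbb R$. It is coercive by the Poincaré inequality, because $F_\omega$ has a positive lower bound.

By Lax–Milgram and elliptic regularity, for each smooth $g$ there is a unique smooth $\psi_g$ with
$$
A\psi_g=g-\langle g\rangle,\qquad\langle\psi_g\rangle=0 .
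$$
This extends to complex $g$ by linearity. As $\langle z\rangle=0$, the function in (i) is $\psi=\psi_z$.

**Step 2. The constants.** The operator $A$ commutes with $\partial_\varphi$, and $\partial_\varphi z=iz$. Uniqueness gives $\partial_\varphi\psi=i\psi$. Hence
$$
\psi=h(\theta)e^{i\varphi},\qquad S\psi+i\alpha\psi=z .
$$
Multiply the last equation by $\bar\psi$ and average:
$$
\bar a=d\langle|\nabla_v\psi|^2\rangle+i\alpha\langle|\psi|^2\rangle. \tag{6}
$$
Since $\psi$ is not constant, $\operatorname{Re}a>0$.

Now multiply it by $\bar z$ and average. The operator $S$ is symmetric for $\langle\cdot\rangle$, and $S\bar z=(2d+u)\bar z$ because $\Delta_vz=-2z$. With (1), this gives
$$
(2d+i\alpha)a+b=2dc_1 .
$$
Dividing by $ac_1$ proves (2), and hence (i).

**Step 3. The identity.** We have $d\nabla_vF_\omega=F_\omega P_v\omega$, and $\omega\times v$ is the divergence-free field $\partial_\varphi$. Therefore
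$$
Q_\omega f=d\nabla_v\cdot\big(F_\omega\nabla_v(f/F_\omega)\big)+\alpha\,\partial_\varphi f,
\qquad
\int\chi\,Q_\omega f\,dv=-\int f\,A\chi\,dv .
$$
Fix $(x,t)$ and use coordinates in a frame $(e_1^\varepsilon,e_2^\varepsilon,\omega^\varepsilon)$. Testing (3) against $\psi_g$ gives, for every smooth $g$,
$$
\boxed{\ \int g\,f^\varepsilon\,dv-\rho_{f^\varepsilon}\langle g\rangle=-\varepsilon\int\psi_g\,(Tf^\varepsilon-s^\varepsilon)\,dv .\ } \tag{$\star$}
$$
Here $g$ and $\psi_g$ are fixed functions of $(\theta,\varphi)$, so they rotate with the frame. The frame is never differentiated.

By compactness, the frames converge to some $(e_1,e_2,\Omega)$ along a sequence $\varepsilon\to0$. Then $g$ and $\psi_g$ converge uniformly as functions of $v$, so we may pass to the limit in both integrals. One sequence suffices, since the conclusions concern only $f^0$ and $H$.

**Step 4. Arbitrary $g$ gives the equilibrium.** In the limit, $(\star)$ says that $\int gf^0\,dv=\rho\int gF_\Omega\,dv$ for all smooth $g$, where $\rho=\rho_{f^0}$. Thus $f^0=\rho F_\Omega$ and $j_{f^0}=c_1\rho\Omega$. Where $\rho>0$, the field $\Omega=j_{f^0}/(c_1\rho)$ is therefore $C^1$.

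Integrating (3) in $v$ and passing to the limit gives $\int Tf^0\,dv=0$, which is (4).

**Step 5. The choice $g=z$ gives the orientation equation.** By (3), the vector $j_{f^\varepsilon}+\varepsilon H^\varepsilon$ is orthogonal to $e_1^\varepsilon$ and $e_2^\varepsilon$. So for $g=z$ the left side of $(\star)$ is exactly
$$
j_{f^\varepsilon}\cdot(e_1^\varepsilon+ie_2^\varepsilon)=-\varepsilon\,H^\varepsilon\cdot(e_1^\varepsilon+ie_2^\varepsilon).
$$
Cancel $-\varepsilon$, pass to the limit, and identify $\Omega^\perp$ with $\mathbb C$:
$$
\int\psi\,Tf^0\,dv=P_\Omega H. \tag{7}
$$

To evaluate the integral, write $v=u\Omega+v_\perp$. Derivatives of $\Omega$ are orthogonal to $\Omega$, so
$$
\frac{Tf^0}{F_\Omega}=T\rho+\frac\rho d\,v_\perp\cdot T\Omega=\frac1d\,v_\perp\cdot(X+uY)+E,
$$
where
$$
X=\rho\,\partial_t\Omega+cd\,P_\Omega\nabla_x\rho,\qquad Y=c\rho\,(\Omega\cdot\nabla_x)\Omega,
$$
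$$
E=\partial_t\rho+cu\,\Omega\cdot\nabla_x\rho+\frac{c\rho}{d}\,v_\perp\cdot(v_\perp\cdot\nabla_x)\Omega .
$$
Since $E$ is even in $v_\perp$ and $\psi$ is odd, $\langle\psi E\rangle=0$. Moreover $v_\perp\cdot X=\frac12(\bar zX+z\bar X)$, and likewise for $Y$. Finally $\langle\psi z\rangle=\langle u\psi z\rangle=0$, because both integrands carry the factor $e^{2i\varphi}$. Hence (7) reads
$$
\frac{aX+bY}{2d}=P_\Omega H .
$$
Multiplying by $\gamma=2d/a$ gives (5). ∎

## 4. The theorems of Degond and Liu

We check that the models of [DL] have the form (3), and then translate the notation.

Let $K(|\xi|)$ and $\Phi(|\xi|)$ be kernels on $\mathbb R^3$ such that $(1+|\xi|^2)K$ and $\Phi$ are integrable. Normalize $\int K\,d\xi=1$, and set $k=\frac16\int K|\xi|^2d\xi$ and $\phi=\int\Phi\,d\xi$. The models are $Tf=\varepsilon^{-1}Q_wf$ with the following choices of $w$.

- **Local:** $w=\Omega_f:=j_f/|j_f|$.
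- **Nonlocal:** with $\eta=\sqrt\varepsilon$, the vector $w$ is the direction of
$$
\int K\Big(\frac{|x'-x|}\eta\Big)j_f(x')\,dx'-\eta^2\,\nabla_x\int\Phi\Big(\frac{|x'-x|}\eta\Big)\rho_f(x')\,dx'. \tag{8}
$$
- **Truncated nonlocal:** $w=(j_f+\varepsilon\ell_f)/|j_f|$, where $\ell_f=P_{\Omega_f}(k\Delta_xj_f-\phi\nabla_x\rho_f)$.

We take "as smoothly as needed" to mean $C^2$ convergence on compact sets; $C^1$ suffices for the local model. For the nonlocal model we also require that, at each time, $f^\varepsilon$ and its first two $x$-derivatives be bounded uniformly in $(x,v,\varepsilon)$. The correction term of the truncated model divides by $|j_f|$, so there we work where $j_{f^0}\ne0$, as [DL] implicitly does.

**Corollary** ([DL], Theorems 3.1 and 5.1). *Let nonnegative classical solutions of one of these models converge to $f^0$ in this sense. Write $\mu=c_2e^{-i\delta}$ with $c_2=|\mu|$. Then $f^0=\rho F_\Omega$. Where $\rho>0$, equation (4) holds and*
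$$
\begin{aligned}
&\rho\Big(\partial_t\Omega+cc_2\cos\delta\,(\Omega\cdot\nabla_x)\Omega-cc_2\sin\delta\;\Omega\times(\Omega\cdot\nabla_x)\Omega\Big)+cd\,P_\Omega\nabla_x\rho\\
&\qquad=\frac{2d+c_2\cos\delta}{c_1}\,P_\Omega H+\frac{\alpha-c_2\sin\delta}{c_1}\,\Omega\times H .
\end{aligned} \tag{9}
$$
*Here $H=0$ for the local model, and $H=kc_1\Delta_x(\rho\Omega)-\phi\nabla_x\rho$ for both nonlocal models.*

*Proof.* By (2), equation (9) is (5) in real notation. It remains to identify $H^\varepsilon$ and $s^\varepsilon$. Both vanish for the local model.

For the nonlocal model, $s^\varepsilon=0$. Substitute $x'=x+\eta\xi$ in (8), and use Taylor's formula and $\int K\xi\,d\xi=0$. The vector (8) equals $\eta^3(j_{f^\varepsilon}+\varepsilon H^\varepsilon)$, where
$$
H^\varepsilon=\int\!\!\int_0^1(1-\tau)K(|\xi|)\,\big[(\xi\cdot\nabla_x)^2j_{f^\varepsilon}\big](x+\tau\eta\xi)\,d\tau\,d\xi-\int\Phi(|\xi|)\,\nabla_x\rho_{f^\varepsilon}(x+\eta\xi)\,d\xi .
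$$
Since $\int K\,\xi\otimes\xi\,d\xi=2k\,\mathrm{Id}$, dominated convergence gives $H^\varepsilon\to k\Delta_xj_{f^0}-\phi\nabla_x\rho$. The Theorem applies, and this limit equals $H$ because $j_{f^0}=c_1\rho\Omega$.

For the truncated model, take $H^\varepsilon=\ell_{f^\varepsilon}$, so that $\omega^\varepsilon=w/|w|$. Since $\ell_f\perp j_f$, we have $|w|=1+O(\varepsilon^2)$. Hence $s^\varepsilon=\varepsilon^{-1}(Q_w-Q_{\omega^\varepsilon})f^\varepsilon=O(\varepsilon)$, and the Theorem applies. The limit of $H^\varepsilon$ is $\ell_{f^0}=P_\Omega H$, which gives the same right side in (9). ∎

### The constants are those of [DL]

In [DL], the constants are defined from the zero-mean solution $\psi^{(1)}=\psi_1(\theta)\cos\varphi+\psi_2(\theta)\sin\varphi$ of $Q_\Omega^*\psi^{(1)}=v\cdot e_1$. The definitions are
$$
a_m=\tfrac12\int_0^\pi F_\Omega\psi_m\sin^2\theta\,d\theta,\qquad
b_m=\tfrac12\int_0^\pi F_\Omega\psi_m\cos\theta\sin^2\theta\,d\theta,\qquad
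c_2e^{i\delta}=\frac{b_1+ib_2}{a_1+ia_2}.
$$
Since $Q_\Omega^*=-A$, we have $\psi^{(1)}=-\operatorname{Re}\psi$, that is, $\psi_1+i\psi_2=-\bar h$. Thus $a_1+ia_2=-\bar a/(4\pi)$ and $b_1+ib_2=-\bar b/(4\pi)$. Their $c_2e^{i\delta}$ is therefore $\bar\mu$, as in the Corollary.

### Two slips in the printed formulas

These remarks refer to the arXiv version of [DL].

1. When $Q_\Omega^*$ is written there in spherical coordinates, $\alpha(\Omega\times v)\cdot\nabla_v$ becomes $\alpha\sin\theta\,\partial_\varphi$. It should be $\alpha\,\partial_\varphi$, because $\partial_\varphi v=\Omega\times v$. So $\alpha\sin\theta$ should read $\alpha$ in the differential equations for $\psi_1,\psi_2$. The coordinate-free equation, used above, is correct.

2. The term $cc_2\sin\delta\;\Omega\times(\Omega\cdot\nabla_x)\Omega$ is printed with a plus sign. The proof in [DL] arrives at the matrix $c_2\begin{pmatrix}\cos\delta&\sin\delta\\-\sin\delta&\cos\delta\end{pmatrix}$. This matrix acts as $X\mapsto c_2(\cos\delta\,X-\sin\delta\;\Omega\times X)$, in agreement with (9). The sign is lost only in the final rewriting.

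All other terms of (9) agree with the printed ones.

## 5. Two signs that come for free

Degond and Liu restrict their nonlocal theorem to the case $2d+c_2\cos\delta\ge0$. They obtain loss of hyperbolicity under the condition $\sin\delta\ne0$. Identity (6) settles both conditions.

**Proposition.** *For all $d>0$ and $\alpha\in\mathbb R$, we have $2d+c_2\cos\delta>0$. If $\alpha\neq0$, then $\operatorname{Im}\mu=-c_2\sin\delta$ is nonzero and has the sign of $\alpha$.*

*Proof.* By (1), (2) and (6),
$$
2d+\mu+i\alpha=\frac{\langle|z|^2\rangle}{|a|^2}\Big(d\langle|\nabla_v\psi|^2\rangle+i\alpha\langle|\psi|^2\rangle\Big).
$$
The real part gives the first claim. The imaginary part gives
$$
\operatorname{Im}\mu=\alpha\left(\frac{\langle|z|^2\rangle\langle|\psi|^2\rangle}{|\langle\psi\bar z\rangle|^2}-1\right).
$$
By Cauchy–Schwarz, the bracket is positive unless $\psi$ is a constant multiple of $z$. That is impossible, since $A\psi=z$ whereas $Az=(2d+i\alpha+u)z$. ∎

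Take $c=0$, $\rho=1$, $\phi=0$ and $k>0$. Then (9) is the Landau–Lifshitz–Gilbert equation
$$
\partial_t\Omega=-k(2d+c_2\cos\delta)\,\Omega\times(\Omega\times\Delta_x\Omega)+k(\alpha-c_2\sin\delta)\,\Omega\times\Delta_x\Omega .
$$
Its damping coefficient is always positive, and its precession coefficient vanishes only when $\alpha=0$.

Now take $c>0$ and $H=0$, and linearize (5) at a constant state $(\rho_0,\Omega_0)$ with $\rho_0>0$. For perturbations depending only on $t$ and $y=x\cdot\Omega_0$, the perturbation $W$ of $\Omega$ satisfies $\partial_tW+c\mu\,\partial_yW=0$. As a real system, this has characteristic speeds $c\mu$ and $c\bar\mu$. The local model therefore fails to be hyperbolic for every $\alpha\ne0$.
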